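# Polynomial-Time Near-Optimal Estimation under Convex Constraints on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a Gaussian mean in $\mathbb R^n$, under squared Euclidean loss, subject to a constraint $\sum_{e=(u,v)}\psi_e(x_u-x_v)\le1$. The sum runs over the arcs of an arbitrary directed graph, which may have unobserved vertices, and the functions $\psi_e$ are convex. For every such constraint and every noise level, we give a polynomial-time estimator whose worst-case risk is within a factor $O(\log^{10}n)$ of the minimax risk. The class contains total variation and $\ell_p$ smoothness balls on all graphs, isotonic and nearly isotonic constraints on all partial orders, and their combinations. No symmetry, type-2 condition or quadratic maximization oracle is needed. The same guarantee holds for every polyhedron with two variables per inequality. We also construct, for each graph, one estimator that is near-minimax simultaneously for all symmetric norms of the gradient.

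## 1 Introduction

Suppose we observe $Y\sim N(\mu,\sigma^2I_n)$, where $\sigma$ is known and $\mu$ lies in a known convex set $K$. The minimax rate of this problem is determined by the local entropy of $K$ [18]. The estimator attaining it uses exponentially large packings. Least squares is tractable, but its risk can be too large by a factor polynomial in $n$ [2].

Neykov [19] gave polynomial-time near-minimax estimators for origin-symmetric bodies that have a small type-2 constant and admit approximate maximization of quadratic forms. He also gave conditional evidence that no efficient method handles all convex bodies. The main question left open there is which other convex constraints are tractable. It singles out sets without symmetry and sets with $\ell_p$ geometry for $p<2$.

These two cases include some of the most widely used constraints. Monotonicity is not symmetric, and total variation has $\ell_1$ geometry. The minimax theory of both has mostly been developed one family of graphs at a time.

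### Our contribution

Let $(V,E)$ be a directed graph whose vertices include $1,\dots,n$ and a ground vertex $0$. Any further vertices are unobserved. Let $\psi_e:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous, with $\psi_e(0)=0$. We call

$$K=\Big\{(x_1,\dots,x_n):\ x\in\mathbb R^V,\ x_0=0,\ \sum_{e=(u,v)\in E}\psi_e(x_u-x_v)\le1\Big\}\tag{1.1}$$

a *network body*. It may be unbounded. Our main result, Theorem 3.3, gives a polynomial-time estimator $\hat\mu$ with

$$\sup_{\mu\in K}\mathbb E\|\hat\mu-\mu\|_2^2\ \le\ C\log^{10}(n)\ \inf_{\tilde\mu}\sup_{\mu\in K}\mathbb E\|\tilde\mu-\mu\|_2^2\tag{1.2}$$

for every network body and every $\sigma>0$. The constant $C$ is absolute, so the factor does not depend on the graph, the functions $\psi_e$ or the number of unobserved vertices. Network bodies include:

- the balls $\sum_e c_e|x_u-x_v|^p\le1$ on any weighted graph, for any $p\ge1$;
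- monotone functions on any partial order, with or without bounds on their values;
- the nearly isotonic sets $\sum_e c_e(x_u-x_v)_+\le1$ on any directed graph;
- functions that are Lipschitz for a possibly asymmetric distance;
- hypergraph total variation balls $\sum_S c_S(\max_{i\in S}x_i-\min_{i\in S}x_i)\le1$, using two unobserved vertices per hyperedge.

Penalties of these kinds can be added together, and any number of hard constraints $x_u-x_v\le d_e$ with $d_e\ge 0$ can be imposed.

Theorem 4.1 proves (1.2) for all polyhedra with two variables per inequality. Theorem 5.1 gives an estimator that knows only the graph and $\sigma$, and adapts to all symmetric norms of the gradient. Proposition 6.1 shows that, under the exponential time hypothesis, neither quadratic maxima nor the minimax risk can be efficiently approximated on network bodies within polylogarithmic factors. The estimator therefore nearly attains a risk whose value is hard to approximate.

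The method is local averaging, with weights chosen by a multicommodity flow. Each vertex tries to spread one unit of mass over many other vertices, along paths on which the error of the current estimate cannot drop much. If many badly estimated vertices succeed, the averages expose the error and we correct it. If many fail, the dual program yields a large packing inside $K$, so the error is already near the minimax level.

The main difficulty is that the dual solution may exceed the budget in (1.1) by a polynomial factor. We show that its restriction to the region where the error is large exceeds the budget only by a polylogarithmic factor. This region appears only in the analysis.

### 1.1 Related Work

Few general classes are known to admit efficient near-minimax estimators. Thresholding is the classical method for orthosymmetric sets [5], and [20] treats symmetric norm balls given by an oracle. Linear methods are near-optimal for quadratically convex orthosymmetric sets [6] and for symmetric polytopes with few facets [9]. The algorithm of [19] covers well-balanced sets $\{\|Ax\|_p\le1\}$ with $p\ge2$. Zhang [24] treats linear images of the $\ell_1$ ball, and Kur and Putterman [13] treat convex regression in fixed dimension.

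For total variation, near-optimal rates are known on grids [8, 23]. Padilla et al. [21] give an upper bound on every connected graph, which is optimal for trees of bounded degree. For isotonic regression, near-optimal rates are known on grids [3, 7], and [4, 7] give upper bounds on general partial orders. For undirected total variation alone, a bound like (1.2) can also be obtained by combining Räcke's cut decompositions [22] with [24]. We know of no earlier guarantee of this kind for the class (1.1). Neither least squares nor linear estimators provide one: the former is suboptimal on $\ell_p$ balls with $1<p<2$ [1], and the latter on total variation balls [23].

Several ingredients are borrowed. Fitting finitely many linear statistics is the polyhedral estimation of Juditsky and Nemirovski [11]. Repeated localization around the current estimate follows [19]. Reading a dual flow solution as a metric is the method of Leighton and Rao [14]. Lemma 3.1 is the exponential shift argument of Miller, Peng and Xu [17].

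### 1.2 Definitions and Notation

We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$, and use $\infty\cdot0=0$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants. Throughout, $n\ge2$ and

$$L=\lceil\log_2n\rceil+4,\qquad \mathfrak R(K,\sigma)=\inf_{\tilde\mu}\sup_{\mu\in K}\mathbb E\|\tilde\mu-\mu\|_2^2 .$$

The minimax risk is monotone in both arguments, and $\mathfrak R(aK,a\sigma)=a^2\mathfrak R(K,\sigma)$. Hence, for convex $K$ and $a\ge1$,

$$\mathfrak R(aK,\sigma)\le a^2\mathfrak R(K,\sigma),\qquad \mathfrak R(K,a\sigma)\le a^2\mathfrak R(K,\sigma).\tag{1.3}$$

Our algorithms use polynomially many arithmetic operations, Gaussian draws, and linear or convex quadratic programs of polynomial size. Such programs are solvable in time polynomial in their bit length [12].

### 1.3 Background: the hinge form of a network body

A network body is in *hinge form* if its constraint reads

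$$F(x):=\sum_{e=(u,v)}c_e(x_u-x_v-d_e)_+\le1,\qquad c_e\in(0,\infty],\ d_e\ge0,\tag{1.4}$$

where parallel arcs are allowed. Such a body is a polyhedron, described by a linear system of polynomial size with auxiliary variables.

In (1.1), after splitting each arc into two opposite arcs and deleting zero terms, we may assume that each $\psi_e$ vanishes on $(-\infty,0]$ but not identically. Put

$$t_{e,l}=\max\{t:\psi_e(t)\le2^{-l}\},\qquad 0\le l\le\lceil\log_2|E|\rceil .$$

The only access to $\psi_e$ that we assume is to numbers $t'_{e,l}\in[t_{e,l}/2,\,t_{e,l}]$. These are explicit in all the examples above.

**Lemma 1.1.** *For every network body $K$ one can compute in polynomial time a body $K'$ in hinge form with $K\subseteq K'\subseteq6K$.*

*Proof.* Let $\tilde\psi_e$ be the largest convex function that vanishes on $(-\infty,0]$ and satisfies $\tilde\psi_e(t'_{e,l})\le2^{-l}$ for all $l$. It is a sum of hinges, one of them with infinite weight. Since $\psi_e\le\tilde\psi_e$, the resulting body $\tilde K$ lies in $K$.

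If $\psi_e(t)\le1$, take the largest $l$ in the allowed range with $\psi_e(t)\le2^{-l}$. Then

$$\tilde\psi_e(t/2)\le2^{-l}\le2\psi_e(t)+1/|E| .$$

Thus if $x$ satisfies (1.1), the new penalty of $x/2$ is at most $3$. By convexity, that of $x/6$ is at most $1$. Take $K'=6\tilde K$. ∎

By (1.3), it suffices to prove (1.2) for bodies in hinge form.

### 1.4 Organization

Section 2 analyzes the estimator, assuming an oracle that supplies averaging weights. Section 3 constructs this oracle for network bodies, and Section 4 constructs it for polyhedra with two variables per inequality. Section 5 treats adaptation. Section 6 contains remarks, and Section 7 discusses open problems. The standard results we use are stated in Appendix A.

## 2 Conditional Algorithm

In this section $K\subseteq\mathbb R^n$ is any nonempty closed convex set. We begin with the configurations that will give lower bounds on the minimax risk.

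**Definition 2.1 (Block cube).** Let $s,m\ge1$ be integers. A family $\{x^\omega:\omega\in\{0,1\}^q\}\subset\mathbb R^n$ is an *$(s,m)$-cube of width $w$* if there are disjoint, possibly empty, sets $C_1,\dots,C_q\subseteq[n]$ such that

- $|C_i|\le m$ for all $i$, and $\sum_i|C_i|\ge s/4$;
- $|x_j^\omega-x_j^{\omega'}|\ge w$ whenever $j\in C_i$ and $\omega_i\ne\omega_i'$.

Nothing is required of the coordinates outside the blocks $C_i$.

**Lemma 2.2.** *Suppose that $s\ge400m$ and that $K$ contains an $(s,m)$-cube of width $w$ and diameter at most $\Delta$. Then*

$$\mathfrak R(K,\sigma)\gtrsim w^2s\,\min\Big\{1,\frac{\sigma^2s}{m\Delta^2}\Big\}.$$

*Proof.* Merge blocks greedily into groups whose sizes lie in $[m,2m)$, leaving fewer than $m$ coordinates over. The number $k$ of groups satisfies $2mk+m\ge s/4$, so $k\ge s/(16m)\ge25$.

Consider those $\omega$ that are constant on each group and zero elsewhere. By Fact A.1, there are at least $e^{k/8}$ of them whose points $x^\omega$ have pairwise squared distances at least $w^2mk/4$. Shrink these points toward one of them by the factor $\lambda$, where

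$$\lambda^2=\min\{1,\sigma^2k/(16\Delta^2)\}.$$

They remain in $K$ by convexity. Fact A.2 gives

$$\mathfrak R(K,\sigma)\ge\frac{\lambda^2w^2mk}{16}\Big(1-\frac{k/32+\log2}{k/8}\Big)\ge\frac{\lambda^2w^2mk}{32}.$$

Now use $k\ge s/(16m)$. ∎

**Definition 2.3 (Smoothing oracle).** A *smoothing oracle* for $K$ takes $\nu\in K$, a number $b>0$ and integers $s,m\ge1$. It returns at most $2L$ matrices. Each has $n$ columns, at most $2n$ rows, operator norm at most $2$, and rows of Euclidean norm at most $m^{-1/2}$.

We require the following. Whenever $\mu\in K$ and $h=\mu-\nu$ has at least $4Ls$ coordinates with $|h_i|\ge4b$, at least one of these statements holds:

1. For one of the returned matrices $P$ and some set $G$ of $s$ rows, $\sum_{i\in G}|(Ph)_i|\ge2bs$.
2. $K$ contains an $(s,m)$-cube of width $b/(2LB)$ and diameter at most $\|h\|_2/B$, where $B=5\|h\|_2^2/(b^2s)$.

The oracle is not given $\mu$, and it does not have to decide which statement holds.

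Fix a tolerance $\theta>0$. For $\nu\in K$, call the oracle with

$$b=2^{-j}\theta\quad(0\le j\le L),\qquad m=4\theta^2/b^2,\qquad s\in\{1,2,4,\dots\}\cap[n].$$

Let $\mathcal A(\nu)$ consist of the standard basis vectors and all vectors $\sqrt m\,p$, where $p$ is a row of a matrix returned by a call with parameter $m$. These vectors have norm at most one, and there are at most $6nL^3$ of them.

The next lemma says that if $\nu$ is far from $\mu$, then any point that agrees with $\mu$ in these directions is far from $\nu$.

**Lemma 2.4.** *There is an absolute constant $C_0$ with the following property. Put*

$$\epsilon=\frac1{3200L^2},\qquad \rho_\star^2=C_0\Big[L^2\theta^2+\Big(L^8+\frac{L^6\theta^2}{\sigma^2}\Big)\mathfrak R(K,\sigma)\Big].$$

*Let $\mu,\nu\in K$ satisfy $\|\mu-\nu\|_2>\rho_\star$. If $x\in\mathbb R^n$ satisfies $|\langle a,x-\mu\rangle|\le2\theta$ for all $a\in\mathcal A(\nu)$, then*

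$$\|x-\nu\|_2^2\ge\epsilon\|\mu-\nu\|_2^2 .$$

*Proof.* Write $h=\mu-\nu$, $g=x-\nu$ and $\rho=\|h\|_2$. The coordinates with $|h_i|<\rho/(2\sqrt n)$ contribute at most $\rho^2/4$ to $\|h\|_2^2$. The others fall into at most $L$ classes $\{i:4b\le|h_i|<8b\}$, with $b\in\theta2^{\mathbb Z}$ and $\rho/(16\sqrt n)<b\le\rho/4$. Hence one class, of size $k$, satisfies

$$b^2k\ge\frac{\rho^2}{100L}.$$

If $b\ge2\theta$, the basis vectors in $\mathcal A(\nu)$ give $|g_i|\ge3b$ on this class, and the claim follows.

Otherwise $2^{-L}\theta\le b\le\theta$, because $\rho\ge\theta$ and $2^L\ge16n$. For large $C_0$ we have $k\ge4L$. Let $s$ be the largest power of two with $4Ls\le k$, and let $m=4\theta^2/b^2$. Then, for large $C_0$,

$$b^2s\ge\frac{\rho^2}{800L^2},\qquad \frac sm\ge\frac{\rho^2}{3200L^2\theta^2}\ge400,\qquad B\le4000L^2.\tag{2.1}$$

The oracle was called with these parameters. If statement 2 held, Lemma 2.2 and (2.1) would give

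$$\mathfrak R(K,\sigma)\gtrsim\frac{b^2s}{L^2}\min\Big\{\frac1{B^2},\frac{\sigma^2s}{m\rho^2}\Big\}\gtrsim\frac{\rho^2}{L^4}\min\Big\{\frac1{L^4},\frac{\sigma^2}{L^2\theta^2}\Big\}.$$

This contradicts $\rho>\rho_\star$ when $C_0$ is large enough. So statement 1 holds.

Every entry of $P(g-h)$ has absolute value at most $2\theta/\sqrt m=b$. Therefore $\sum_{i\in G}|(Pg)_i|\ge bs$. By Cauchy–Schwarz,

$$4\|g\|_2^2\ge\|Pg\|_2^2\ge b^2s,$$

and (2.1) completes the proof. ∎

We now choose

$$T=\lceil\epsilon^{-1}\log n\rceil,\qquad \theta^2=2(T+1)\sigma^2\log\big(12n^3L^3(T+1)^2\big).$$

Thus $T\lesssim L^3$ and $\theta^2\lesssim L^4\sigma^2$.

> **Algorithm 1.**
>
> 1. Draw independent $Z_0,\dots,Z_T\sim N(0,I_n)$, with average $\bar Z$. Set $Y^{(t)}=Y+\sigma\sqrt{T+1}\,(Z_t-\bar Z)$.
> 2. Let $\nu_0$ be the Euclidean projection of $Y^{(0)}$ onto $K$.
> 3. For $t=1,\dots,T$, form
> $$K_t=\{x\in K:\ |\langle a,x-Y^{(t)}\rangle|\le\theta\ \text{ for all }a\in\mathcal A(\nu_{t-1})\}.$$
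> Let $\nu_t$ be the projection of $\nu_{t-1}$ onto $K_t$. If $K_t$ is empty, set $\nu_t=\nu_{t-1}$.
> 4. Return $\hat\mu=\nu_T$.

**Theorem 2.5.** *If $K$ has a smoothing oracle, then Algorithm 1 satisfies*

$$\sup_{\mu\in K}\mathbb E\|\hat\mu-\mu\|_2^2\lesssim L^{10}\,\mathfrak R(K,\sigma).$$

*It uses $O(L^5)$ oracle calls and $O(L^3)$ projections.*

*Proof.* A covariance calculation shows that the vectors $\xi^{(t)}=Y^{(t)}-\mu$ are independent, each with law $N(0,(T+1)\sigma^2I_n)$. In particular, $\xi^{(t)}$ is independent of $\mathcal A(\nu_{t-1})$.

Let $\mathcal E$ be the event that $\|\xi^{(0)}\|_\infty\le\theta$ and $|\langle a,\xi^{(t)}\rangle|\le\theta$ for all $t\ge1$ and $a\in\mathcal A(\nu_{t-1})$. The union bound gives

$$\mathbb P(\mathcal E^c)\le\frac1{n^2(T+1)}.$$

On $\mathcal E$ we have $\|\nu_0-\mu\|_2^2\le n\theta^2$, and $\mu\in K_t$ for every $t$. The projection inequality gives

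$$\|\nu_t-\mu\|_2^2\le\|\nu_{t-1}-\mu\|_2^2-\|\nu_t-\nu_{t-1}\|_2^2,$$

so the error never increases. Since $\nu_t$ and $\mu$ both lie in $K_t$, Lemma 2.4 applies with $x=\nu_t$ and $\nu=\nu_{t-1}$ as long as the error exceeds $\rho_\star$. If the final error exceeded $\rho_\star$, we would get

$$\|\nu_T-\mu\|_2^2\le(1-\epsilon)^Tn\theta^2\le\theta^2\le\rho_\star^2,$$

a contradiction. Thus $\|\hat\mu-\mu\|_2\le\rho_\star$ on $\mathcal E$.

On any outcome, $\hat\mu$ either equals $\nu_0$ or is within $\ell_\infty$ distance $\theta$ of some $Y^{(t)}$. Hence

$$\|\hat\mu-\mu\|_2\le\theta\sqrt n+\max_t\|\xi^{(t)}\|_2,\qquad \mathbb E\|\hat\mu-\mu\|_2^4\lesssim(T+1)n^2\theta^4 .$$

By Cauchy–Schwarz, $\mathcal E^c$ contributes $O(\theta^2)$ to the risk. Altogether,

$$\mathbb E\|\hat\mu-\mu\|_2^2\lesssim L^{10}\mathfrak R(K,\sigma)+L^6\sigma^2 .$$

If $\operatorname{diam}K\ge\sigma$, Fact A.3 absorbs the last term. Otherwise $\hat\mu\in K$ gives $\|\hat\mu-\mu\|_2^2\le(\operatorname{diam}K)^2\lesssim\mathfrak R(K,\sigma)$, again by Fact A.3. ∎

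## 3 Smoothing Oracles from Multicommodity Flows

We first record the clustering lemma that produces the blocks of a cube.

**Lemma 3.1.** *Let $D$ be a set with $1\le|D|\le n$. For $i,j\in D$, let $w_{ij}\in[-\infty,\infty)$, with $w_{jj}\ge0$. There are numbers $r_i\in[0,\frac12-\frac1{2L}]$ and disjoint sets $C_i\subseteq D$, indexed by $i\in D$, such that $\sum_i|C_i|\ge|D|/4$ and, for all $j\in C_i$,*

$$r_i+w_{ij}\ge0,\qquad r_i+w_{ij}\ge r_{i'}+w_{i'j}+\frac1{2L}\quad(i'\ne i).\tag{3.1}$$

*Proof.* Let the $r_i$ be independent exponential variables with mean $1/(2L)$. Put $j$ in $C_i$ if $w_{ij}$ is finite and the second condition of (3.1) holds. The sets $C_i$ are disjoint. The first condition follows, because the largest of the scores $r_i+w_{ij}$ is at least $r_j+w_{jj}\ge0$.

For every threshold $a$, we have $\mathbb P(r_i\ge a+\frac1{2L})\ge e^{-1}\mathbb P(r_i\ge a)$. Conditioning on the other variables gives

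$$\mathbb P(j\in C_i)\ge e^{-1}\,\mathbb P(i\text{ has the largest score at }j).$$

Summing over $i$ and $j$ yields $\mathbb E\sum_i|C_i|\ge|D|/e$. The probability that some $r_i$ exceeds $\frac12-\frac1{2L}$ is at most $ne^{-(L-1)}\le1/10$. Since $1/e-1/10>1/4$, a suitable outcome exists. ∎

**Proposition 3.2.** *Every network body in hinge form has a polynomial-time smoothing oracle.*

*Proof.* We construct at most $L$ matrices that handle every $h=\mu-\nu$ with at least $2Ls$ coordinates satisfying $h_i\ge4b$. Reversing all arcs turns $K$ into $-K$, so the same construction at $-\nu$ handles $2Ls$ coordinates satisfying $h_i\le-4b$. The oracle returns both lists.

**Step 1: Recentering.** By linear programming, extend $\nu$ to $z\in\mathbb R^V$ with $z_0=0$ and $F(z)\le1$. For $e=(u,v)$ and $g\in\mathbb R^V$, define

$$\tau_e=(d_e-z_u+z_v)_+,\qquad \Phi(g)=\sum_{e=(u,v)}c_e(g_u-g_v-\tau_e)_+ .$$

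We have the identity

$$(z+g)_u-(z+g)_v-d_e=(g_u-g_v-\tau_e)+(z_u-z_v-d_e)_+ .$$

It implies

$$\Phi(g)\le F(z+g)\le1+\Phi(g).\tag{3.2}$$

For a directed path $p$, write $\tau(p)=\sum_{e\in p}\tau_e$. Call a simple directed path *short* if

$$\sum_{e\in p}\big\lceil2|V|\tau_e/b\big\rceil\le2|V| .$$

Paths consisting of a single vertex are allowed. Every short path has $\tau(p)\le b$, and every simple path with $\tau(p)\le b/2$ is short.

**Step 2: The flow program.** For $U\subseteq[n]$, introduce a variable $f_p\ge0$ for each short path with both endpoints in $U$. Let $P_{ij}$ be the total flow on paths from $i$ to $j$, and regard $P$ as an $n\times n$ matrix. Consider

$$\begin{aligned}\text{maximize}\quad&\textstyle\sum_pf_p\\ \text{subject to}\quad&\textstyle\sum_jP_{ij}\le1,\qquad\sum_iP_{ij}\le2,\qquad P_{ij}\le1/m,\\ &\textstyle\sum_{p\ni e}f_p\le bs\,c_e\quad\text{whenever }c_e<\infty.\end{aligned}\tag{3.3}$$

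An optimal $P$ can be found by a linear program of polynomial size. For each source, use a flow on $V\times\{0,\dots,2|V|\}$, where the second coordinate records the rounded length traveled. Such a flow decomposes into walks and cycles. Deleting the cycles and shortcutting the walks preserves $P$ and increases no load.

Set $U_1=[n]$. Let $P^{(l)}$ be optimal for $U=U_l$, and put

$$U_{l+1}=\Big\{j\in U_l:\ \sum_iP^{(l)}_{ij}=2\Big\}.$$

The total flow is at most $|U_l|$, so $|U_{l+1}|\le|U_l|/2$ and $U_{L+1}=\emptyset$. We return $P^{(1)},\dots,P^{(L)}$. The row and column sums bound their operator norms by $\sqrt2$, and each row has squared norm at most $1/m$.

**Step 3: Many sources are saturated.** Fix $\mu\in K$, and extend it to $x\in\mathbb R^V$ with $x_0=0$ and $F(x)\le1$. Put $h=x-z\in\mathbb R^V$ and $\rho=\|\mu-\nu\|_2$. Then $\Phi(h)\le1$ by (3.2).

Assume that at least $2Ls$ vertices of $[n]$ have $h_i\ge4b$. In particular, $b^2s\le\rho^2$. Some layer $U_l\setminus U_{l+1}$ contains at least $2s$ of these vertices. Fix this $l$, and write $f$ and $P$ for the corresponding optimal flow and matrix.

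Define the excess of a path by

$$\operatorname{ex}(p)=\sum_{e=(u,v)\in p}(h_u-h_v-\tau_e)_+ .$$

Arcs with $c_e=\infty$ contribute nothing. The capacity constraints therefore give

$$\sum_pf_p\operatorname{ex}(p)\le bs\,\Phi(h)\le bs.\tag{3.4}$$

If a short path $p$ visits $v$ and ends at $j$, then

$$h_j\ge h_v-b-\operatorname{ex}(p).\tag{3.5}$$

Suppose that $s$ of our $2s$ vertices have row sum one, and call their set $G$. Then (3.4) and (3.5) give

$$\sum_{i\in G}\sum_jP_{ij}h_j\ge3bs-bs=2bs,$$

which is statement 1.

In the remaining case there is a set $D\subseteq U_l$ of $s$ vertices, each with $h_i\ge4b$, row sum less than one and column sum less than two. We shall prove statement 2.

**Step 4: The dual solution is cheap where the error is large.** Let $\alpha_i,\beta_j,\gamma_{ij},y_e\ge0$ be optimal dual variables for the four families of constraints in (3.3). Set $y_e=0$ when $c_e=\infty$, and write $y(p)=\sum_{e\in p}y_e$. Every short path $p$ from $i\in U_l$ to $j\in U_l$ satisfies

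$$\alpha_i+\beta_j+\gamma_{ij}+y(p)\ge1,\quad\text{with equality if }f_p>0.\tag{3.6}$$

Let $\operatorname{dist}$ be the directed shortest-path distance for the arc lengths $\tau_e+by_e$. Suppose that $i,j\in D$ and $\operatorname{dist}(i,j)\le b/2$. A simple path attaining this distance is short and has $y(p)\le1/2$. Complementary slackness gives $\alpha_i=\beta_j=0$. So (3.6) forces $\gamma_{ij}>0$, and hence $P_{ij}=1/m$. Consequently,

$$\big|\{j\in D:\operatorname{dist}(i,j)\le b/2\}\big|\le m\qquad\text{for each }i\in D.\tag{3.7}$$

Let $W=\{v\in V:h_v>3b\}$, and let $E_W$ be the set of arcs whose tail is in $W$. Arcs with $y_e>0$ are saturated, and paths carrying flow have $y(p)\le1$. Thus

$$bs\sum_{e\in E_W}c_ey_e=\sum_pf_p\sum_{e\in p\cap E_W}y_e\le\sum_{p\text{ visits }W}f_p .$$

By (3.5), a short path that visits $W$ either ends at a vertex $j\in[n]$ with $h_j\ge b$, or has excess at least $b$. There are at most $\rho^2/b^2$ such end vertices, and each receives at most two units of flow. By (3.4), the paths with excess at least $b$ carry at most $s\le\rho^2/b^2$ units. We conclude that

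$$b\sum_{e\in E_W}c_ey_e\le\frac{3\rho^2}{b^2s}.\tag{3.8}$$

**Step 5: Constructing the cube.** Apply Lemma 3.1 with $w_{ij}=-\operatorname{dist}(i,j)/b$. If $j\in C_i$, then $\operatorname{dist}(i,j)\le br_i\le b/2$. Hence $|C_i|\le m$ by (3.7).

For $\omega\in\{0,1\}^D$ and $v\in V$, define

$$g_v^\omega=\max_{i\in D}\Big(br_i+\frac{b\,\omega_i}{2L}-\operatorname{dist}(i,v)\Big)_+,\qquad H_v^\omega=\min\big\{g_v^\omega,\ (h_v-3b)_+\big\}.$$

Then $0\le H^\omega\le h_+$ coordinatewise, and in particular $H_0^\omega=0$.

For an arc $e=(u,v)$, the triangle inequality gives $g_u^\omega-g_v^\omega\le\tau_e+by_e$. It follows that

$$H_u^\omega-H_v^\omega\le\max\{\tau_e+by_e,\ (h_u-h_v)_+\}.$$

If $u\notin W$, then $H_u^\omega=0$, so the left side is nonpositive. For every arc, therefore,

$$(H_u^\omega-H_v^\omega-\tau_e)_+\le by_e\mathbf 1\{e\in E_W\}+(h_u-h_v-\tau_e)_+ .$$

The right side vanishes when $c_e=\infty$. Combining this with (3.2) and (3.8), we obtain

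$$F(z+H^\omega)\le2+\frac{3\rho^2}{b^2s}\le\frac{5\rho^2}{b^2s}=B .$$

Since $F$ is convex and $F(0)=0$, the restriction $x^\omega$ of $(z+H^\omega)/B$ to $[n]$ belongs to $K$. These points have diameter at most $\rho/B$, because $0\le H^\omega\le h_+$.

Finally, let $j\in C_i$. We have $g_j^\omega\le b/2\le h_j-3b$, so (3.1) gives

$$H_j^\omega=g_j^\omega=br_i-\operatorname{dist}(i,j)+\frac{b\,\omega_i}{2L}\qquad\text{for every }\omega .$$

Thus $\{x^\omega\}$ is an $(s,m)$-cube of width $b/(2LB)$. ∎

**Theorem 3.3.** *For every network body $K\subseteq\mathbb R^n$, given as in Section 1.3, and every $\sigma>0$, one can compute in polynomial time an estimator satisfying*

$$\sup_{\mu\in K}\mathbb E\|\hat\mu-\mu\|_2^2\le C\log^{10}(n)\,\mathfrak R(K,\sigma),$$

*where $C$ is an absolute constant.*

*Proof.* Run Algorithm 1 on the body $K'$ of Lemma 1.1, with the oracle of Proposition 3.2. Each projection is a convex quadratic program of polynomial size. Theorem 2.5 applies, and $\mathfrak R(K',\sigma)\le36\,\mathfrak R(K,\sigma)$ by (1.3). ∎

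## 4 Extension to Two Variables per Inequality

For hard constraints, the two coordinates need not enter through their difference.

**Theorem 4.1.** *Let $K=\{x\in\mathbb R^n:Ax\le c\}$ be nonempty, where each row of $A$ has at most two nonzero entries. For every $\sigma>0$, one can compute in polynomial time an estimator with worst-case risk at most $C\log^{10}(n)\,\mathfrak R(K,\sigma)$.*

*Proof.* By Theorem 2.5, it suffices to construct a smoothing oracle.

We use the classical fact that $K$ is closed under the coordinatewise median of three points (see [10]). To check it, consider an inequality $\alpha x_i+\beta x_j\le\gamma$. At least two of the three points have $\alpha x_i$ no smaller than its value at the median, and the same is true of $\beta x_j$. One point has both properties, so the median satisfies the inequality. The set $K-\nu$ is also closed under medians.

Let $\mathcal I=\{\pm1,\dots,\pm n\}$, and write $g_{-i}=-g_i$ for $g\in\mathbb R^n$. Call $(i,j)\in\mathcal I^2$ *linked* if every $g\in K-\nu$ with $g_i\ge4b$ has $g_j\ge2b$. One linear program decides whether a pair is linked.

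For $U\subseteq\mathcal I$, maximize $\sum_{i,j} P_{ij}$ over nonnegative matrices supported on the linked pairs in $U^2$, subject to

$$\sum_jP_{ij}\le1,\qquad\sum_iP_{ij}\le2,\qquad P_{ij}\le1/m .$$

Start from $U_1=\mathcal I$, and repeat on the saturated columns as in Proposition 3.2. Again $U_{L+1}=\emptyset$. For each optimizer, return the linear map $g\mapsto(\sum_{j\in\mathcal I}P_{ij}g_j)_{i\in\mathcal I}$ on $\mathbb R^n$. Its operator norm is at most $2$, and its rows have norm at most $m^{-1/2}$.

Suppose that $h=\mu-\nu$ has at least $4Ls$ coordinates of absolute value at least $4b$. Some layer $U_l\setminus U_{l+1}$ contains $2s$ indices with $h_i\ge4b$. If $s$ of them have row sum one, statement 1 follows from the definition of a linked pair.

Otherwise, there is a set $D$ of $s$ such indices whose rows and columns are all unsaturated. By optimality, every linked pair in $D^2$ has $P_{ij}=1/m$. Thus each $i\in D$ is linked to at most $m$ elements of $D$.

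Change the signs of coordinates so that $h\ge0$ and $D\subseteq[n]$. The set

$$Q=\{g\in K-\nu:\ 0\le g\le h\}$$

is convex and contains $0$ and $h$. Taking medians with $0$ and with $h$ shows that $Q$ is closed under coordinatewise minima and maxima.

Fix $i\in D$. For each $j\in D$ to which $i$ is not linked, choose $g\in K-\nu$ with $g_i\ge4b$ and $g_j<2b$. The median of $0$, $g$ and $h$ lies in $Q$ and satisfies the same two inequalities. Let $u^{(i)}\in Q$ be the coordinatewise minimum of $h$ and all these medians. Then $u_i^{(i)}\ge4b$, and $u_j^{(i)}\ge2b$ for at most $m$ indices $j\in D$.

Apply Lemma 3.1 with $w_{ij}=\log\big(u_j^{(i)}/(4b)\big)$. If $j\in C_i$, then $u_j^{(i)}\ge4be^{-1/2}>2b$, so $|C_i|\le m$. Define, coordinatewise,

$$H^\omega=\max_{i\in D}\ \exp\Big(r_i+\frac{\omega_i}{2L}-\frac12\Big)\,u^{(i)} .$$

The scalar factors are at most one, so $H^\omega\in Q$. At a coordinate $j\in C_i$, the maximum is attained by $i$ for every $\omega$. Changing $\omega_i$ changes that coordinate by at least $4be^{-1/2}/(2L)\ge b/L$.

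The points $\nu+H^\omega/B$ therefore form the cube required by statement 2. ∎

## 5 Adaptive Estimation

Often the graph is known but the smoothness of the signal is not. Fix a directed graph on $\{0\}\cup[n]$ without parallel arcs, and write $\nabla x=(x_u-x_v)_{(u,v)\in E}$. Call a norm $N$ on $\mathbb R^E$ *symmetric* if it is invariant under permutations and sign changes of the coordinates. With $x_0=0$, put

$$K_N=\{x\in\mathbb R^n:\ N((\nabla x)_+)\le1\}.$$

Including both orientations of every edge gives the symmetric norms of an undirected gradient. Let $\phi(k)$ be the norm of a vector with $k$ entries equal to one and the rest zero.

**Theorem 5.1.** *There is a polynomial-time estimator, depending only on the graph and on $\sigma$, such that for every symmetric norm $N$ with $\phi(1)\le2^n/\sigma$,*

$$\sup_{\mu\in K_N}\mathbb E\|\hat\mu-\mu\|_2^2\lesssim L^{14}\,\mathfrak R(K_N,\sigma)+L\sigma^2 .$$

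The last term is absorbed whenever $\operatorname{diam}K_N\ge\sigma$. This holds automatically if no arc meets the ground vertex.

*Proof.* We approximate every $K_N$ by a member of one polynomial-size list of network bodies.

Put $\ell=\lfloor\log_2|E|\rfloor+1$, so that $\ell\lesssim L$. For $0\le l<\ell$, let $d_l$ be the smallest element of $\sigma2^{\mathbb Z}$ that is at least $1/\phi(2^l)$. Define the network body

$$K_d=\Big\{x:\ \frac1\ell\sum_{l<\ell}\frac1{2^ld_l}\sum_{e}\big((\nabla x)_e-d_l\big)_+\le1\Big\}.$$

We claim that

$$K_N\subseteq K_d\subseteq4\ell^2K_N.\tag{5.1}$$

Write $v=(\nabla x)_+$. If $N(v)\le1$, then zeroing all but the $2^l$ largest entries and averaging over their permutations shows that these entries have mean at most $d_l$. Hence $\sum_e(v_e-d_l)_+\le2^ld_l$, which proves the first inclusion.

If $x\in K_d$, the $2^l$-th largest entry of $v$ is at most $(\ell+1)d_l$. Splitting the entries into dyadic groups by rank gives

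$$N(v)\le\sum_{l<\ell}(\ell+1)d_l\,\phi(2^l)\le2\ell(\ell+1),$$

which proves the second inclusion.

Since $\phi(k)\le\phi(2k)\le2\phi(k)$, we have $d_{l+1}\in\{d_l,d_l/2\}$. So at most $|E|$ sequences $d$ are possible for each value of $d_0$. Our assumption gives $d_0\ge2^{-n}\sigma$. If $d_0>2|E|\sigma$, then $K_d$ contains $[-\sigma,\sigma]^n$, so $\mathfrak R(K_d,\sigma)\gtrsim n\sigma^2$ and the observation itself is rate-optimal. The remaining sequences form a list of polynomial size.

Split $Y$ into two independent observations of variance $2\sigma^2$. Apply Theorem 3.3 to the first observation for every body in the list. Include the first observation itself as one more candidate. Return the candidate nearest to the second observation. Fact A.4, (5.1) and (1.3) give the bound. ∎

## 6 Some Remarks

The algorithm of [19] relies on approximate maximization of quadratic forms. That step is not available for network bodies in general.

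**Proposition 6.1.** *Assume the exponential time hypothesis. No deterministic polynomial-time algorithm approximates $\max_{x\in K}\|x\|_2^2$ within a factor $(\log n)^{O(1)}$ for all bounded network bodies $K$. The same is true of $\mathfrak R(K,\sigma)$.*

*Proof.* Given an undirected graph and an integer $k\ge2$, let $\mathrm{OPT}$ be the largest number of edges induced by $k$ vertices. Introduce an observed coordinate $x_{uv}$ for each edge and an unobserved coordinate $z_u$ for each vertex. The constraints

$$0\le x_{uv}\le\min(z_u,z_v),\qquad0\le z_u\le1,\qquad\sum_u(z_u)_+/k\le1$$

define a network body $K$.

Indicator vectors show that $\max_K\|x\|_2^2\ge\mathrm{OPT}$. Conversely, given a feasible pair $(x,z)$, select each vertex $u$ independently with probability $z_u/4$. Conditionally on selecting both ends of an edge, Markov's inequality shows that at most $k$ vertices are selected with probability at least $1/2$. Therefore

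$$\mathrm{OPT}\ge\frac1{32}\sum_{uv}z_uz_v\ge\frac1{32}\|x\|_2^2 .$$

For $\sigma=n$, the zero estimator and Fact A.3 show that $\mathfrak R(K,\sigma)$ is also within a constant factor of $\mathrm{OPT}$. Now apply Fact A.5. ∎

**Remark 6.2 (Hardest cubes).** The minimax risk enters Lemma 2.4 only through Lemma 2.2. For the sets in Theorems 3.3 and 4.1, block cubes and two-point tests therefore determine the minimax risk up to $O(L^{10})$. This is an analogue of the hardest-rectangle principle of [6], for sets that need not have any symmetry.

**Remark 6.3 (Heavy tails).** Suppose we have $M\ge CL^4$ independent, identically distributed observations with mean $\mu\in K$ and covariance at most $\sigma^2I_n$. Split them into $T+1$ batches. Replace the coordinates of $Y^{(0)}$ and the statistics $\langle a,Y^{(t)}\rangle$ by median-of-means estimates with $\Theta(L)$ blocks. All these estimates are then accurate to within $\theta=C'\sigma L^2/\sqrt M$, with probability at least $1-n^{-2}$. On that event, the proof of Theorem 2.5 gives

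$$\|\hat\mu-\mu\|_2^2\lesssim L^{10}\,\mathfrak R(K,\sigma/\sqrt M).$$

## 7 Discussion

For constraints of the form (1.1), the gap between efficient and unrestricted estimation is at most polylogarithmic, whatever the graph, the penalties and the noise level. This answers the question of [19] for a large class of sets that are neither symmetric nor of type 2. It does not classify all tractable convex bodies, and our class does not contain all the bodies treated in [19].

The exponent $10$ has not been optimized, and the flow programs are large. Obtaining a small exponent and a practical running time are both open.

A common extension of Theorems 3.3 and 4.1 would cover sums of arbitrary convex functions of two coordinates. We have not proved this. Steps 4 and 5 of Proposition 3.2 truncate the error at the same height at every vertex, which uses the fact that the penalties depend on differences.

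Allowing three coordinates is a much larger step. With unobserved variables, equations $x_u=x_v+x_w$ and bounds on single variables can describe every rational polyhedron. It would be interesting to know which higher-order constraints remain tractable on arbitrary graphs.

## A External Results Used in the Proofs

**Fact A.1 (Varshamov–Gilbert; see [16]).** The cube $\{0,1\}^k$ contains at least $e^{k/8}$ points with pairwise Hamming distances at least $k/4$.

**Fact A.2 (Fano; see [18]).** Suppose that $K$ contains $M\ge2$ points whose pairwise distances lie in $[\delta,\Delta]$. Then

$$\mathfrak R(K,\sigma)\ge\frac{\delta^2}4\Big(1-\frac{\Delta^2/(2\sigma^2)+\log2}{\log M}\Big).$$

**Fact A.3 (Two-point bound).** For convex $K$, we have $\mathfrak R(K,\sigma)\gtrsim\min\{\sigma,\operatorname{diam}K\}^2$. Using independent two-point priors on the coordinates gives $\mathfrak R([-\sigma,\sigma]^n,\sigma)\gtrsim n\sigma^2$.

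**Fact A.4 (Selection from a list).** Let $x_1,\dots,x_M$ be fixed, and let $\hat x$ be the one nearest to $\mu+\xi$, where $\xi\sim N(0,\sigma^2I_n)$. Then

$$\mathbb E\|\hat x-\mu\|_2^2\lesssim\min_j\|x_j-\mu\|_2^2+\sigma^2\log(2M).$$

Indeed, let $x_*$ be the candidate nearest to $\mu$, and let $u_j$ be the unit vector along $x_j-x_*$ when $x_j\ne x_*$. Comparing the squared distances from $\mu+\xi$ gives

$$\|\hat x-x_*\|_2\le2\|x_*-\mu\|_2+2\max_j|\langle\xi,u_j\rangle| ,$$

and the Gaussian maximal inequality yields the bound.

**Fact A.5 (Manurangsi [15]).** There is a constant $c>0$ such that, under the exponential time hypothesis, no polynomial-time algorithm approximates the densest $k$-subgraph value on graphs with $q$ vertices within a factor $q^{1/(\log\log q)^c}$.
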